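# A Provably Secure Cryptographic Scheme Based on Composition Maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Many chaos-based ciphers read the keystream $\lfloor 10^d x_j\rfloor \bmod 256$ from an orbit of a one-dimensional map. The cipher of Behnia et al., which applies this rule to compositions of trigonometric chaotic maps, is known to be broken. We prove that the rule itself is secure at sufficient precision, assuming the hardness of learning with errors (LWE) with polynomial modulus. For every chaotic composition map of degree at least three, the first $T$ bytes of an orbit are pseudorandom once $d\ge C(k+T)^3$. This holds even if the control parameters, and all but $k$ suitably placed digits of the initial condition, are public. The same is true of the logistic map for almost every chaotic parameter, with a larger polynomial precision. We obtain an image cipher that resists adaptive chosen-plaintext and chosen-ciphertext attacks, and whose precision does not depend on the image size.

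## 1. Introduction

Behnia et al. [2006] built an image cipher from compositions of trigonometric chaotic maps (CTCMs). Its pixel permutation and two masking stages are driven by the numbers $\lfloor10^{14}x_j\rfloor \bmod 256$, where $x_j$ is an orbit. They argued for its security from the size of the key space and from statistics of cipher-images. Li et al. [2010] broke it with $6+\lceil\log_{256}S\rceil$ chosen images of $S$ pixels, and also reported that its keystreams fail standard statistical tests.

This outcome is common in the field. Everett [2024] gave a general attack on generators that iterate one chaotic interval map, and concluded that such generators should be avoided. He also called for security reductions to well-studied problems. His attack assumes that the output is a step function of the state with polynomially many steps. The rule above has about $10^d$ steps, so its status for growing $d$ was left open. Reductions are available when chaotic iterations post-process a generator that is already secure [Bahi et al., 2011]. We know of no earlier reduction of a standard problem to the orbit of a single real chaotic map.

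Theorem 1 below gives such a reduction, for the maps and the output rule of Behnia et al. and for the logistic map. Theorem 2 turns it into a secure image cipher. Both results are asymptotic. They do not cover $d=14$, and we make no claim of practical speed.

The idea is as follows. Write the initial condition as $y+10^{-p}s$, with $y$ public and $s$ a secret integer. By Taylor's formula, each output byte is a rounded polynomial in $s$ modulo one, whose coefficients are scaled derivatives of an iterate at $y$. The main step shows that all these coefficients can be set to prescribed random values, in polynomial time, by choosing the single number $y$. An LWE instance can therefore be planted in the orbit.

Several ingredients are borrowed. The linear case of the planted problem is a decision form of the hidden number problem [Boneh and Venkatesan, 1996], which Brakerski et al. [2013] related to LWE. We handle powers of the secret by the lossy-matrix method of Goldwasser et al. [2010]; see Brakerski and Döttling [2020] for long secrets. Replacing noise by rounding is due to Banerjee et al. [2012]. We choose the modulus after the adversary, in the spirit of Döttling and Schröder [2015].

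Section 2 establishes the properties of the maps that we need. Section 3 describes the algorithm. Section 4 proves that the keystream is pseudorandom, Section 5 analyzes the cipher, and Section 6 concludes.

## 2. Composition of Trigonometric Chaotic Maps

A CTCM [Jafarizadeh and Behnia, 2002] is a finite composition $\Phi$ of maps of $[0,\infty]$ of the forms

$$
x\mapsto\frac1{\alpha^2}\tan^2\!\big(N\arctan\sqrt x\big),\qquad 
x\mapsto\frac1{\alpha^2}\cot^2\!\Big(N\arctan\frac1{\sqrt x}\Big),
\tag{1}
$$

where $\alpha>0$ and $N$ is a positive integer. It is a rational function whose degree $D$ is the product of the $N$'s. We call it *chaotic* if neither $0$ nor $\infty$ is an attracting or neutral fixed point.

The map CTCM I of Behnia et al. has tangent factors with $N=3,5$, and is chaotic for $1/15<\alpha_1\alpha_2<15$. Their CTCM II has cotangent factors with $N=4,8$, and is chaotic for $\alpha_1\alpha_2>1/32$. All four parameter pairs in their example satisfy these conditions.

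We write $F_j$ for the $j$-th iterate of $\Phi$, and $F_j^{(m)}$ for its $m$-th derivative. The letter $C$ and the $O$-notation denote constants that may change from line to line. They depend only on fixed data, such as the map, the interval and the order of differentiation.

### 2.1 Invariant measure and expansion

**Lemma 1.** *Let $\Phi$ be a chaotic CTCM of degree $D\ge2$. There are $\beta>0$ and a real-analytic bijection $b:\mathbb R\to\mathbb R$ such that, with $X(\theta)=\beta\tan^2(\theta/2)$,*

$$
\Phi\circ X=X\circ b,\qquad b(\theta+2\pi)=b(\theta)+2\pi D,\qquad b'>1,\qquad b(\pi\mathbb Z)\subset\pi\mathbb Z .
$$

*Modulo $2\pi$, the map $b$ preserves Lebesgue measure.*

*Proof.* We have $\Phi(u^2)=g(u)^2$, where $g$ is a composition of maps $\alpha^{-1}\tan(N\arctan u)$ and $\alpha^{-1}\cot(N\arctan(1/u))$. Each of these is an odd real rational function that maps the upper half-plane to itself. Hence $g$ maps $\{0,\infty\}$ into itself, and likewise the positive imaginary axis.

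Since $\Phi$ is chaotic, $g(iv)/(iv)$ is greater than $1$ for small $v>0$ and less than $1$ for large $v$. So $g$ has a fixed point $iv$. In the coordinate $z=(v+iu)/(v-iu)$, the map $g$ becomes a Blaschke product $B$ of degree $D$ with $B(0)=0$ and $B(\pm1)\in\{\pm1\}$.

Put $\beta=v^2$, and define $b$ by $B(e^{i\theta})=e^{ib(\theta)}$. Then $b'(\theta)=\sum_a(1-|a|^2)/|e^{i\theta}-a|^2$, summed over the zeros of $B$. This exceeds $1$ because one zero is $0$. The measure is invariant by the mean value property of harmonic functions. ∎

### 2.2 Independence of the iterates

Fix a compact interval $I$ whose endpoints are terminating decimals. We need two properties. Each must hold for some constant $C$ and all integers $L\ge T\ge1$.

**(R)** For all $x\in I$ outside a set of measure $2^{-L}$, the functions $F_0,\dots,F_T$ are holomorphic and bounded by $2^{CL}$ on the disc $|z-x|\le2^{-CL}$.

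**(N$_m$), with exponent $\kappa\ge1$.** For every nonzero $c\in\mathbb Z^T$ with $\|c\|_\infty\le2^L$, and every $0<\gamma\le1/2$,

$$
\operatorname{meas}\Big\{x\in I:\ \Big|\sum_{j=1}^Tc_jF_j^{(m)}(x)\Big|<\gamma^{CL^\kappa}\Big\}\le2^{CL}\gamma .
\tag{2}
$$

The sum in (2) can have degree exponential in $T$. What matters is that the exponent of $\gamma$ is nevertheless polynomial. We use the following form of Cartan's estimate [Levin, 1996].

**Lemma 2.** *Fix $\varrho<1$. Let $G$ be holomorphic in the unit disc, with $|G|\le1$ and $\max_{|z|\le\varrho}|G|\ge e^{-A}$, where $A\ge1$. There are $O(A)$ points with the following property. If $0<\gamma\le1/2$, $|z|\le\varrho$, and $z$ is at distance at least $\gamma$ from these points, then $|G(z)|\ge\gamma^{CA}$.*

*Proof.* Write $G=B_0G_1$, where $B_0$ is the Blaschke product of the zeros of $G$ in $|z|\le(1+\varrho)/2$. Then $|G_1|\le1$. On $|z|\le\varrho$, each factor of $B_0$ is bounded by a constant less than $1$, so there are $O(A)$ factors.

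The function $-\log|G_1|$ is nonnegative and harmonic on $|z|<(1+\varrho)/2$. It is at most $A$ at some point of $|z|\le\varrho$. By Harnack's inequality it is $O(A)$ throughout $|z|\le\varrho$. Finally, the factor of $B_0$ with zero $a$ has modulus at least $|z-a|/2$. ∎

**Proposition 3.** *Let $\Phi$ be a chaotic CTCM of degree $D\ge3$, and let $I\subset(0,\infty)$. Then (R) holds, and (N$_m$) holds with $\kappa=1$ for every $m\ge1$.*

*Proof.* Write $x=X(\theta)$ with $0<\theta<\pi$. On $I$, the measures $dx$ and $d\theta$ are comparable. By invariance, outside a set of measure $2^{-L}$ the points $b^j(\theta)$, $j\le T$, are at distance at least $2^{-CL}$ from the poles of $X$. Since $b$ extends to a strip on which its derivative is bounded, (R) follows.

For (N$_m$), put $\psi=b^{-1}$. Its derivative is periodic and lies in $(0,1)$. So there are $\sigma,\chi\in(0,1)$ such that $\psi$ extends to the strip $|\operatorname{Im}t|<2\sigma$ with $\operatorname{Re}\psi'\ge\chi$ and $|\psi'|\le1$. Then $\psi$ maps the strip into itself, and $|\psi(t)-\psi(t')|\ge\chi|t-t'|$. As $\pi\mathbb Z\subset\psi(\pi\mathbb Z)$, we get

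$$
\operatorname{dist}(\psi(t),\pi\mathbb Z)\ge\chi\operatorname{dist}(t,\pi\mathbb Z).
\tag{3}
$$

Let $J$ be the largest index with $c_J\neq0$. Put $\xi_j(t)=X(\psi^{J-j}(t))$ for $0\le j\le J$, so that $\xi_j=F_j\circ\xi_0$. The function to be estimated becomes

$$
f(t)=\sum_{j=1}^Jc_jF_j^{(m)}(\xi_0(t))=\Big(\frac1{\xi_0'(t)}\frac d{dt}\Big)^m\sum_{j=1}^Jc_j\xi_j(t).
$$

By (3), the poles of the $\xi_j$, which are double, and the zeros of $\xi_0'$, which are simple, lie in $\pi\mathbb Z$. Hence $G(t)=f(t)\sin^{2m+2}t$ is holomorphic in the strip.

*Upper bound.* Where $\operatorname{dist}(t,\pi\mathbb Z)\ge\sigma/4$, inequality (3) and the bound $|(\psi^J)'|\ge\chi^J$ give $|\xi_j|,\ |1/\xi_0'|\le2^{CT}$. By Cauchy's estimates, $|G|\le2^{CL}$ on the part of $|\operatorname{Im}t|\le\sigma$ at distance at least $\sigma/2$ from $\pi\mathbb Z$. The maximum principle extends this bound to all of $|\operatorname{Im}t|\le\sigma$.

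*Lower bound.* The point $-1$ has $D\ge3$ preimages under $B$, so one of them differs from $\pm1$. Thus there is $\theta^*\notin\pi\mathbb Z$ with $b(\theta^*)\in\pi+2\pi\mathbb Z$. Take any $t^*\in b(\theta^*)+2\pi D\mathbb Z$.

By (3), the functions $\xi_0,\dots,\xi_{J-1}$ are regular at $t^*$, and $0<|\xi_0'(t^*)|\le2^{CT}$. On the other hand, $\xi_J(t)\sim4\beta(t-t^*)^{-2}$. So $f$ has a pole of order $m+2$ at $t^*$, with leading coefficient

$$
(-1)^m\,4\beta\,(m+1)!\;c_J\,\xi_0'(t^*)^{-m}.
$$

This number is also the $m$-th Taylor coefficient of $G$ at $t^*$, and its modulus is at least $2^{-CT}$. By Cauchy's estimate, $\max_{|t-t^*|\le\sigma/2}|G|\ge2^{-CT}$.

*Conclusion.* Map the rectangle $|\operatorname{Re}(t-t^*)|<\pi D+1$, $|\operatorname{Im}t|<\sigma$ conformally onto the unit disc. Up to translation, this rectangle is fixed. Lemma 2, with $A=O(L)$, gives $|f|\ge|G|\ge\gamma^{CL}$ on the segment $[t^*-\pi D,\,t^*+\pi D]$, outside a set of measure $O(L\gamma)$.

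The real $t$ corresponding to $x\in I$ are covered by $O(D^J)$ such segments, and $|\xi_0'|=O(1)$ at those $t$. This proves (2). ∎

### 2.3 The logistic map

The logistic map $\Phi(x)=\lambda x(1-x)$, $1<\lambda\le4$, is *Collet–Eckmann* if $|F_n'(\Phi(1/2))|$ grows exponentially in $n$. This holds for $\lambda=4$, and for almost every $\lambda$ that has no attracting cycle [Avila and Moreira, 2005].

We use two known facts about such maps [Graczyk and Smirnov, 1998; Przytycki et al., 2003].

- There is no bounded Fatou component. In particular there is no attracting cycle, and $[0,1]$ lies in the Julia set.
- There are $\delta,\tau\in(0,1)$ such that, for every disc of radius $\delta$ centered on the Julia set, each component of its preimage under $F_i$ has diameter $O(\tau^i)$.

**Proposition 4.** *A Collet–Eckmann logistic map satisfies (R) and (N$_2$) on $I=[0,1]$, with some exponent $\kappa=\kappa(\lambda)$.*

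*Proof.* Within distance $1$ of $I$ we have $|\Phi'|\le12$, and (R) follows.

Let $J$ be the largest index with $c_J\ne0$, and put $h=\sum c_jF_j$. Let $\mathcal G$ be the Green function of the basin of infinity. It satisfies $\mathcal G\circ\Phi=2\mathcal G$ and $\mathcal G(z)=\log^+|z|+O(1)$. The filled Julia set has empty interior. By compactness, there is $g_0>0$ such that every disc of radius $\delta/2$ centered on $I$ contains a point where $\mathcal G\ge g_0$. Let $\ell$ be least with $2^\ell g_0\ge C_1L$, where $C_1$ is a large constant.

If $J\le\ell$, then $h''$ has degree $O(L)$ and its leading coefficient has modulus at least $1$. Factoring $h''$ gives (2).

Suppose now that $n=J-\ell\ge1$, and fix $x\in I$. Let $W_0$ be the disc of radius $\delta$ about $F_n(x)$. Let $W_i$ be the component of $F_i^{-1}(W_0)$ containing $F_{n-i}(x)$. These domains are simply connected. We show that $h''$ is not too small on $W_n$, and then transfer this bound to a neighborhood of $x$.

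*Step 1: the degree $\nu$ of $F_n:W_n\to W_0$ is $O(L^C)$.* A similar count appears in Przytycki and Rivera-Letelier [2007].

On the disc $|z-1/2|\le12^{-i}/2$ we have $|F_i'|\le1/3$. Since there is no attracting cycle, this disc is not mapped into itself by $F_i$. Hence $|F_i(1/2)-1/2|>12^{-i}/4$.

If $1/2$ lies in both $W_i$ and $W_{i'}$, with $i'>i$, then $F_{i'-i}(1/2)\in W_i$. So $12^{-(i'-i)}=O(\tau^i)$, which forces $i'\ge(1+1/C)i$. Therefore only $O(\log(n+1))$ of the $W_i$ contain the critical point, and each of these contributes a factor $2$ to $\nu$.

*Step 2: a point where $h$ is large.* Let $\phi$ map the unit disc conformally onto $W_n$, with $\phi(0)=x$. Then $(F_n\circ\phi-F_n(x))/\delta$ is a Blaschke product of degree $\nu$ that vanishes at $0$.

Choose $|\zeta|\le1/2$ with $\mathcal G(F_n(x)+\delta\zeta)\ge g_0$. The moduli of the $\nu$ preimages of $\zeta$ under this Blaschke product multiply to $|\zeta|$. So one preimage $z_1$ satisfies $|z_1|\le2^{-1/\nu}$.

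At $x_1=\phi(z_1)$ we have $g_1:=\mathcal G(F_J(x_1))\ge C_1L$, whereas $\mathcal G(F_j(x_1))\le g_1/2$ for $j<J$. For large $C_1$ this gives

$$
|h(x_1)|\ge e^{g_1-C}-T2^Le^{g_1/2+C}\ge e^{C_1L/2}.
$$

*Step 3: bounds on $h''$.* We have $|h(x)|+|h'(x)|\le T2^L(1+4^T)$. The domain $W_n$ has bounded diameter, so by Cauchy's estimate the path $\phi([0,z_1])$ has length $O(\nu)$. Taylor's formula along this path shows, for large $C_1$, that $|h''|\ge1$ somewhere on it.

On $W_n$ we have $\mathcal G\circ F_j=O(2^\ell)=O(L)$ for all $j\le J$. Hence $|F_j|\le e^{CL}$ there, and the chain rule gives $|h''|\le e^{CL^2}$.

*Step 4: conclusion.* Put $G=e^{-CL^2}h''\circ\phi$. Then $|G|\le1$, and $|G|\ge e^{-CL^2}$ at some point of modulus at most $2^{-1/\nu}$. Hadamard's three-circles theorem gives $\max_{|z|\le1/2}|G|\ge e^{-C\nu L^2}$. So Lemma 2 applies with $A=O(\nu L^2)$.

The domain $W_n$ contains the disc of radius $\delta12^{-n}$ about $x$. By the Schwarz lemma, the image of $|z|\le1/2$ under $\phi$ contains the disc of half that radius. Also $|\phi'|=O(1)$ on $|z|\le1/2$. Thus $|h''|\ge\gamma^{C\nu L^2}$ on $I\cap[x-\delta12^{-n}/2,\ x+\delta12^{-n}/2]$, outside a set of measure $O(\nu L^2\gamma)$. Covering $I$ by $O(12^n)$ such intervals proves (2). ∎

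## 3. Encryption Algorithm

The map $\Phi$, the interval $I$ and a number $\vartheta\in(0,1)$ are fixed and public. Let $k$ be the key length and $d$ the reading depth, and put $p=\lfloor\vartheta d\rfloor$. Let $I_d$ be the set of multiples of $10^{-d}$ in $I$, without the right endpoint.

Given a public $y\in I_d$ and a secret integer $0\le s<2^k$, the keystream is defined by

$$
x_0=y+10^{-p}s,\qquad x_j\approx\Phi(x_{j-1}),\qquad z_j=\lfloor10^dx_j\rfloor\bmod256\qquad(1\le j\le T).
\tag{4}
$$

Here $x_j$ is computed by any fixed polynomial-time fixed-point procedure with absolute error at most $10^{-2d}$. The control parameters are supplied to as many digits as this requires. An undefined value, or one of modulus above $10^d$, is replaced by $0$. We write $z(y,s)=(z_1,\dots,z_T)$.

For the image cipher, let $k$ be divisible by $4$, take $T=k/4$, and publish one uniformly chosen $y\in I_d$. Then $\mathsf G(s)=z(y,s)$ maps $k$ bits to $2k$ bits. Denote its two halves by $\mathsf G_0(s)$ and $\mathsf G_1(s)$. Following Goldreich et al. [1986], define for bits $b_1,\dots,b_t$

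$$
\mathsf f_K(b_1\cdots b_t)=\mathsf G_{b_t}(\cdots\mathsf G_{b_1}(K)\cdots).
$$

The secret key is a uniform $k$-bit string $K$. Put $(K_1,K_2)=\mathsf G(K)$. An image $M$ of $S$ pixels, with $S$ fixed, is encrypted by the synthetic initial value method of Rogaway and Shrimpton [2006].

- *Step 1.* Compute the tag $V=\mathsf f_{K_1}(M)$.
- *Step 2.* Put $s_0=\mathsf f_{K_2}(V)$ and $(s_i,Z_i)=\mathsf G(s_{i-1})$ for $i\ge1$. Let $Z(V)$ be the first $S$ bytes of $Z_1Z_2\cdots$.
- *Step 3.* Output $(V,\ M\oplus Z(V))$.

To decrypt $(V,M')$, compute $M=M'\oplus Z(V)$, and reject unless $\mathsf f_{K_1}(M)=V$. Either operation takes $O(S+k)$ runs of (4), and the ciphertext is $k$ bits longer than the image.

## 4. Pseudorandomness of the Keystream

Two families of random variables are *indistinguishable*, written $\approx_c$, if every family of polynomial-size circuits has negligible advantage in telling them apart. Our only unproved hypothesis is the following.

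**LWE assumption.** Fix any constant $c\ge2$, and let $q$ be the least prime above $n^c$. For polynomially bounded $t$, let $U\in\mathbb Z_q^{t\times n}$, $\mathbf u\in\mathbb Z_q^n$ and $\mathbf v\in\mathbb Z_q^t$ be uniform. Let $\mathbf e$ have independent rounded Gaussian entries of standard deviation $\sqrt n$. Then $(U,U\mathbf u+\mathbf e)\approx_c(U,\mathbf v)$.

By Regev [2009], this holds unless polynomial-size quantum circuits approximate the shortest independent vectors problem, in the worst case, within some polynomial factor.

**Theorem 1.** *Assume LWE. Suppose that one of the following holds.*

*(a) $\Phi$ is a chaotic CTCM of degree at least $3$, $I\subset(0,\infty)$, and $\vartheta\in(0,1)$ is not the reciprocal of an integer. In this case put $\kappa=1$.*

*(b) $\Phi$ is a Collet–Eckmann logistic map, $I=[0,1]$, and $1/2<\vartheta<1$. In this case take $\kappa$ from Proposition 4.*

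*Then there is a constant $C_*$ with the following property. Let $T,Q,d$ be polynomially bounded in $k$, with*

$$
d\ge C_*(k+T)^{\kappa+2}.
$$

*Let $s\in\{0,\dots,2^k-1\}$, $y^{(i)}\in I_d$ and $z^{*(i)}\in\{0,\dots,255\}^T$ be independent and uniform. Then*

$$
\big(y^{(i)},\,z(y^{(i)},s)\big)_{i\le Q}\ \approx_c\ \big(y^{(i)},\,z^{*(i)}\big)_{i\le Q}.
$$

The precision does not depend on the number $Q$ of orbits that share the secret.

For the proof, put

$$
r=\lfloor1/\vartheta\rfloor,\qquad L=k+T,\qquad P=L^{\kappa+2},\qquad \eta=2^{-(r+2)L},\qquad\rho_m=\frac{10^{d-mp}}{256\,m!},
$$

and let $d_1=\lfloor(d-rp)/2\rfloor$. Since $r\vartheta<1<(r+1)\vartheta$, each of the numbers

$$
p,\qquad d_1,\qquad d-rp-d_1,\qquad (r+1)p-d
\tag{5}
$$

is at least a constant multiple of $d$. We choose $C_*$ last, so that these numbers dominate the finitely many exponents $O(P)$ that appear below.

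For a polynomially bounded prime $q$, put $N=(r+3)L$ and $\mathbb G=q^{-N}\mathbb Z/\mathbb Z$. The symbol $\|\cdot\|_{\mathbb T}$ denotes the largest distance of a coordinate to an integer. We write $F^{(m)}=(F_1^{(m)},\dots,F_T^{(m)})$.

### 4.1 Prescribing the Taylor coefficients

Put $H=2^{(r+4)L}$. For $2\le m\le r+1$, apply (N$_m$) with $(r+4)L$ in place of $L$ and with $\gamma=2^{-CL^2}$, and take a union bound over $c$. We find $\epsilon=2^{-O(P)}$ such that, for $x$ outside a set of measure $O(2^{-L})$, the conclusion of (R) holds and

$$
|\langle c,F^{(m)}(x)\rangle|\ge2\epsilon\qquad\text{for all }c\in\mathbb Z^T\text{ with }0<\|c\|_\infty\le H,\quad 2\le m\le r+1.
\tag{6}
$$

Divide $I$ into cells of length $10^{-d_1}$. Call a cell *good* if it contains such a point $x$. All but a fraction $O(2^{-L})$ of the cells are good. On a $2^{-CL}$-neighborhood of a good cell, the $F_j$ and their first $r+2$ derivatives are bounded by $2^{CL}$.

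Rounding errors are controlled there too. Write $\Phi=R_1/R_2$ with coprime polynomials. A Bézout identity shows that $|R_2(x)|\ge2^{-CL}$ whenever $|x|$ and $|\Phi(x)|$ are at most $2^{O(L)}$. So each step amplifies a sufficiently small error by at most $2^{CL}$. Consequently, if $y$ lies in a good cell, then

$$
|x_j-F_j(x_0)|\le10^{-2d}\,2^{O(L^2)}.
\tag{7}
$$

For the same reason, the $F_j$ can be computed on good cells to any polynomial number of digits in polynomial time. By finite differences, so can their derivatives of bounded order.

**Lemma 5.** *There is a randomized polynomial-size circuit that maps $\mathbf a=(a_{jm})\in\mathbb G^{T\times r}$ to a point $y\in I_d$, with the following properties when $\mathbf a$ is uniform. The law of $y$ is within statistical distance $O(2^{-L})$ of uniform. With probability $1-O(2^{-L})$, the point $y$ lies in a good cell and*

$$
\big\|\rho_mF_j^{(m)}(y)-a_{jm}\big\|_{\mathbb T}\le\eta\qquad(j\le T,\ m\le r).
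\tag{8}
$$

*Proof.* Start from a uniform $y\in I_d$, and let $w$ be the left endpoint of its cell. We correct $y$ inside this cell in stages $m=r,r-1,\dots,1$. Stage $m$ enforces column $m$ of (8).

*The target.* Compute $\hat a(y)\in\mathbb G^T$ within $\eta/4$ of $\rho_mF^{(m)}(y)$, and put $\Delta=(a_{jm})_j-\hat a(y)$. Compute also a rational vector $v$ within $10^{-d}$ of $F^{(m+1)}(w)$. On a good cell, (6) gives $|\langle c,v\rangle|\ge\epsilon$ for $0<\|c\|_\infty\le H$. In particular $\epsilon\le\|v\|_2\le2^{CL}$.

*The lattice problem.* We look for a real $u$ with $uv\approx\Delta$ modulo $\mathbb Z^T$. Choose a power of two $\epsilon'=2^{-O(P)}$ with $\epsilon'\le\min\{1,\ \epsilon/(H\|v\|_2)\}$. Let $\mathcal S$ be the rational symmetric matrix that multiplies $v$ by $\epsilon'$ and fixes its orthogonal complement. The dual of the lattice $\mathcal S\mathbb Z^T$ is $\mathcal S^{-1}\mathbb Z^T$. Every nonzero integer vector $c$ satisfies

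$$
\|\mathcal S^{-1}c\|_2\ge\max\Big\{\|c\|_2,\ \frac{|\langle c,v\rangle|}{\epsilon'\|v\|_2}\Big\}\ge H .
$$

In dimension $T$, the covering radius of a lattice times the minimum distance of its dual is at most $T$ [Banaszczyk, 1993]. The algorithm of Babai [1986] finds, in polynomial time, a lattice point within a factor $2^{T/2}$ of the closest. Lifting $\Delta$ to $[0,1)^T$, we therefore find $\mathbf n\in\mathbb Z^T$ with

$$
\|\mathcal S(\mathbf n+\Delta)\|_2\le2^{T/2}T/H\le\eta/4 .
$$

Write $\mathbf n+\Delta=uv+v^\perp$, with $v^\perp$ orthogonal to $v$. Then $\|v^\perp\|_2\le\eta/4$ and $|u|\le1/(\epsilon'\|v\|_2)\le2^{O(P)}$.

*The correction.* Let $\tau_m$ be the multiple of $10^{-d}$ nearest to $u/\rho_m$. By (5), $|\tau_m|\le2^{-L}10^{-d_1}$ on a good cell. Replace $y$ by $y+\tau_m$. If the computation fails, or the bound on $\tau_m$ fails, or $y+\tau_m$ leaves the cell, keep $y$ instead. All computations are cut off at a fixed polynomial time bound.

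On a good cell, the mean value theorem gives, in each coordinate,

$$
\rho_m\big(F^{(m)}(y+\tau_m)-F^{(m)}(y)\big)=uv+O\big(2^{O(P)}(10^{-d_1}+10^{-p})\big).
$$

So a successful stage establishes column $m$ of (8) with error at most $3\eta/4$. It changes the earlier columns $m'>m$ by at most $2^{O(P)}10^{-p}$, because $\rho_{m'}/\rho_m\le10^{-p}$. By (5), these changes total less than $\eta/4$.

*The distribution.* Column $m$ of $\mathbf a$ is uniform and independent of the point $y$ entering stage $m$. Hence $\Delta$ is uniform and independent of $y$. The shift $\tau_m$ depends only on $(w,\Delta)$.

If $y$ is uniform, then given $(w,\Delta)$ it is uniform on the grid points of its cell. A fixed shift by at most a fraction $2^{-L}$ of the cell changes this law by at most $2^{-L}$. It leaves the cell with probability at most $2^{-L}$. Summing over the $r$ stages completes the proof. ∎

### 4.2 Powers of a hidden number

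For $\mathbf a\in\mathbb G^{t\times r}$, define $\Sigma(\mathbf a,s)\in\mathbb G^t$ by $\Sigma_j=\sum_{m=1}^ra_{jm}s^m$.

**Lemma 6.** *Assume LWE, and let $t$ and $1/\mu\ge1$ be polynomially bounded in $k$. Let $s$ be the uniform secret. There are a polynomially bounded prime $q$ and random variables $\mathbf a'\in\mathbb G^{t\times r}$, $\omega\in\mathbb G^t$ such that, for independent uniform $\mathbf a\in\mathbb G^{t\times r}$ and $\upsilon\in\mathbb G^t$:*

1. *$(\mathbf a,\Sigma(\mathbf a,s))\approx_c(\mathbf a',\Sigma(\mathbf a',s))$;*
2. *$\|\Sigma(\mathbf a',s)-\omega\|_{\mathbb T}\le\mu$, except with negligible probability;*
3. *$(\mathbf a',\omega)\approx_c(\mathbf a,\upsilon)$.*

*Proof.* Put $n=\lfloor k/\log_2^2k\rfloor$ and $\Gamma=\lceil k^2/\mu\rceil$. Choose the constant $c$ in the LWE assumption so that $q\ge\Gamma^{4r^2}$. Identify $\mathbf a$ with its matrix of base-$q$ digits $A\in\mathbb Z_q^{t\times rN}$, so that

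$$
a_{jm}=\sum_{i=0}^{N-1}A_{j,mi}\,q^{-i-1},\qquad q^ia_{jm}\equiv\frac{A_{j,mi}+\xi_{jmi}}q\pmod 1,\qquad0\le\xi_{jmi}<1 .
\tag{9}
$$

Let $\mathbf a'$ correspond to $A'=UY+E$. Here $U\in\mathbb Z_q^{t\times n}$ and $Y\in\mathbb Z_q^{n\times rN}$ are uniform, and $E$ has LWE noise entries. Applying LWE column by column gives $A'\approx_cA$. Since $s$ is independent of both matrices, claim 1 follows.

Put $\Theta=\lceil q/\Gamma\rceil$, and split each base-$q$ digit of $s^m$ into a high and a low part:

$$
s^m=\sum_{i=0}^{N-1}(\Theta h_{mi}+l_{mi})q^i,\qquad0\le l_{mi}<\Theta,\quad0\le h_{mi}<\Gamma .
$$

Only $r^2k/\log_2q+r$ positions $(m,i)$ can carry a nonzero digit, and this number is at most $k$ for large $k$. So the vector $\mathbf h$ takes at most $2^{k/4}\Gamma^r$ values. Define

$$
\omega_j=\sum_{m,i}\Theta h_{mi}q^ia'_{jm}+\frac{(UY\mathbf l)_j+e_j}{q}+f_j,
$$

where $\mathbf e$ is fresh LWE noise and the $f_j$ are independent and uniform on $\mathbb G\cap[0,1/q)$.

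By (9), applied to $\mathbf a'$,

$$
\Sigma_j(\mathbf a',s)-\omega_j\equiv\frac{(E\mathbf l)_j+\sum_{m,i}l_{mi}\xi_{jmi}-e_j}{q}-f_j\pmod1 .
$$

Except with negligible probability, all noise entries have modulus at most $n$. The right side then has modulus at most $(k\Theta+1)(n+1)/q\le k^2/\Gamma\le\mu$ for large $k$. This is claim 2.

The pair $(\mathbf h,\mathbf l)$ determines $s$. So the average min-entropy of $\mathbf l$ given $\mathbf h$ is at least $3k/4-O(\log k)$, whereas $n\log_2q=o(k)$. Since $q$ is prime, the maps $\mathbf l\mapsto Y\mathbf l$ form a universal hash family. By the leftover hash lemma [Dodis et al., 2008], $(Y,\mathbf h,Y\mathbf l)$ is within $2^{-\Omega(k)}$ of $(Y,\mathbf h,\mathbf u)$, with $\mathbf u$ uniform and independent.

The pair $(\mathbf a',\omega)$ is a randomized function of this triple. We may therefore replace $Y\mathbf l$ by $\mathbf u$. By LWE we may then replace $U\mathbf u+\mathbf e$ by a uniform vector. At that point $\omega$ is uniform on $\mathbb G^t$ and independent of $\mathbf a'$. Replacing $A'$ by $A$ gives claim 3. ∎

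### 4.3 Proof of Theorem 1

Suppose that the theorem fails. Then some deterministic polynomial-size circuit family $\mathcal D$ accepts the true outputs with probability at least $\epsilon_0$ greater than the uniform ones, for infinitely many $k$, where $1/\epsilon_0$ is a polynomial. Put $t=QT$ and $\mu=\epsilon_0/(2048t)$, and take $q$ from Lemma 6.

Given $\mathbf a\in\mathbb G^{t\times r}$, apply Lemma 5 independently to its $Q$ blocks of $T$ rows. For uniform $\mathbf a$, this yields points $y^{(i)}$ whose joint law is negligibly far from uniform and is independent of $s$.

Consider one such point $y$, lying in a good cell. Taylor's formula and (7) give

$$
\frac{10^dx_j}{256}=\frac{10^dF_j(y)}{256}+\sum_{m=1}^r\rho_mF_j^{(m)}(y)\,s^m+O\big(2^{O(P)}(10^{d-(r+1)p}+10^{-d})\big).
$$

Let $o_j$ be an approximation, computed from $y$, to the first term on the right with error at most $2^{-L}$. The $s^m$ are integers below $2^{rk}$. Hence (5) and (8) imply

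$$
\Big\|\frac{10^dx_j}{256}-o_j-\Sigma_j(\mathbf a,s)\Big\|_{\mathbb T}=O(2^{-L}).
\tag{10}
$$

The byte $z_j$ records which of the 256 equal arcs of $\mathbb R/\mathbb Z$ contains $10^dx_j/256$.

For $\mu'>0$, define a test $\mathcal T_{\mu'}(\mathbf a,\omega)$ as follows. It computes the $y^{(i)}$ and the $t$ points $o_j+\omega_j$. It accepts if one of these points is within $\mu'$ of an endpoint of an arc. Otherwise it reads off their bytes and returns the answer of $\mathcal D$ on these bytes and the $y^{(i)}$.

Fix the coins of the test, and let $\|\omega-\omega'\|_{\mathbb T}\le\mu$. If $\mathcal T_\mu$ accepts $(\mathbf a,\omega)$, then $\mathcal T_{2\mu}$ accepts $(\mathbf a,\omega')$. Indeed, a byte can change only when a point crosses an endpoint. Using (10) in the same way, and then Lemma 6, we obtain, up to negligible terms,

$$
\begin{aligned}
\Pr[\mathcal D\text{ accepts true outputs}]
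&\le\Pr[\mathcal T_\mu(\mathbf a,\Sigma(\mathbf a,s))=1]\\
&\le\Pr[\mathcal T_\mu(\mathbf a',\Sigma(\mathbf a',s))=1]\\
&\le\Pr[\mathcal T_{2\mu}(\mathbf a',\omega)=1]\\
&\le\Pr[\mathcal T_{2\mu}(\mathbf a,\upsilon)=1]\\
&\le\Pr[\mathcal D\text{ accepts uniform outputs}]+1024\,t\mu .
\end{aligned}
$$

The last line holds because each $o_j+\upsilon_j$ is uniform on a grid of negligible mesh, independently of the other points and of the $y^{(i)}$. Since $1024\,t\mu=\epsilon_0/2$, this contradicts the choice of $\mathcal D$. ∎

## 5. Security Analysis

Throughout this section, the hypotheses of Theorem 1 are in force.

### 5.1 Key space analysis

The argument of Behnia et al. counts all digits of the initial conditions as key material. Theorem 1 shows that a short window of them suffices.

**Corollary 7.** *Let $x_0$ be uniform in $I_d$. The bytes $z_1,\dots,z_T$ of its orbit are pseudorandom to an adversary who knows $\Phi$ and every digit of $x_0$ except those in decimal places $p-k+1,\dots,p$.*

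*Proof.* For uniform $y$ and $s$, the law of $y+10^{-p}s$ is negligibly far from uniform on $I_d$. Except with probability at most $2^k/10^k$, no carry leaves the window. The revealed digits are then those of $y$. Apply Theorem 1 with $Q=1$. ∎

The upper limit $\vartheta<1$ is sharp. Suppose $1<\vartheta<2$. By (R) and (7), with overwhelming probability every byte of $z(y,s)$ is within $1$, modulo $256$, of the corresponding public byte of $z(y,0)$. The keystream is then easily distinguished from random.

Some complexity assumption is also unavoidable. If $\mathrm P=\mathrm{NP}$, one can test whether a given string of $2k$ bits has the form $z(y,s)$.

### 5.2 Chosen-plaintext and chosen-ciphertext attacks

**Theorem 2.** *Let $S$ be polynomially bounded in $k$. Consider a polynomial-size adversary who knows $y$ and adaptively queries the encryption and decryption algorithms of Section 3. The adversary does not repeat an encryption query or ask to decrypt an earlier answer. Then it cannot distinguish these algorithms, with nonnegligible advantage, from one that returns independent uniform strings and one that always rejects.*

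*Proof.* By Theorem 1, $\mathsf G$ is a length-doubling pseudorandom generator even given $y$. We may therefore take $K_1$ and $K_2$ independent and uniform.

For such a generator, $\mathsf f_K$ is a pseudorandom function on inputs of any fixed polynomial length [Goldreich et al., 1986]. So we may replace $\mathsf f_{K_1}$ and $\mathsf f_{K_2}$ by independent random functions. Distinct tags now give independent uniform seeds $s_0$. A hybrid argument over the calls to $\mathsf G$ in Step 2 then replaces $V\mapsto Z(V)$ by a random function.

Suppose that there are at most $Q$ queries, and consider the experiment in which every decryption query is rejected. The encryption answers are independent and uniform unless two tags coincide. That event has probability at most $Q^22^{-k}$.

A decryption query $(V,M')$ determines $M=M'\oplus Z(V)$. If $M$ was encrypted earlier, then either its tag differs from $V$ or the query is forbidden. If $M$ was not encrypted earlier, its tag is independent of everything seen so far, and equals $V$ with probability $2^{-k}$. So the probability that some rejection is incorrect is at most $Q2^{-k}$. Both error terms are negligible. ∎

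In particular, no attack of the kind found by Li et al. succeeds, whatever polynomial number of images it chooses. Encryption is deterministic, so repetition of an image is visible. This can be hidden by appending a counter to the plaintext.

### 5.3 Information entropy, correlation and differential attack

Theorem 2 determines the usual image statistics without experiment. Any bounded, efficiently computable statistic of the cipher-images of distinct plain-images has the same expectation as for independent uniform images, up to a negligible term. This applies to the histogram entropy and to the correlation of adjacent pixels.

Take two plain-images that differ in one pixel. Let NPCR be the fraction of positions at which their cipher-images differ, and let UACI be the mean absolute difference divided by $255$. Up to negligible terms,

$$
\mathbb E[\mathrm{NPCR}]=\frac{255}{256}\approx99.6094\%,\qquad
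\mathbb E[\mathrm{UACI}]=\frac{256^2-1}{3\cdot256\cdot255}=\frac{257}{768}\approx33.4635\% .
$$

## 6. Summary and Conclusion

Under LWE, the deep digits along one orbit of a fixed chaotic composition map are pseudorandom, even when almost all of the initial condition is public. The same holds for almost every chaotic logistic map. For composition maps, this gives an authenticated image cipher with a $k$-bit key and $O(k^3)$ digits of working precision, independently of the image size.

The proof requires the precision to exceed the length of each orbit segment, so the cipher restarts the orbit after $k/4$ steps. It is open whether an unrestarted orbit stays pseudorandom for a number of steps much larger than its precision. It is also open how far the cubic precision bound can be lowered.
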